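\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{Cap}

\title{On the absence of contact between Brownian rigid bodies in a Stokes fluid}
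\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rigid bodies suspended in a Stokes fluid and driven by thermal noise, with the exact many-body mobility and no repulsive force. We prove that bodies with $C^{1,1}$ boundaries almost surely never touch each other or the wall. This holds in two and three dimensions, for any number and shape of bodies, with or without their inertia, and from every contact-free initial state. It remains true for $C^1$ bodies with finitely many rough points. Without inertia we show that the result is sharp. In three dimensions the probability of a gap smaller than $\eps$ is of order $1/\log(1/\eps)$, and an accessible corner leads to contact in finite time almost surely. Finally, for every hard-sphere Gibbs state in $\R^3$, we construct the equilibrium dynamics of the infinite suspension as a limit of confined systems and prove that it has no contacts.
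\end{abstract}

\section{Introduction}

Small particles in a viscous liquid occur in colloids, sediments and living cells. They are agitated by thermal noise and coupled through the flow that they generate. The standard description of their motion goes back to Deutch and Oppenheim~\cite{DO} and Batchelor~\cite{Bat}, and it underlies the simulation methods of Brownian and Stokesian dynamics~\cite{EM,BB,DUD}. Its coefficients are defined only while the particles are apart. We ask whether these equations have solutions for all time, that is, whether two particles can ever touch.

Without noise, this is the no-collision problem of fluid--structure interaction. The drag on a sphere at distance $h$ from a wall grows like $1/h$~\cite{Bre}, so a bounded force cannot close the gap in finite time. Rigorous versions are known for a disc above a flat wall~\cite{Hil}, for a ball above a flat wall~\cite{HT1}, and for several spheres in a Stokes fluid~\cite{HS}. The conclusion depends on the geometry. In Navier--Stokes flow, G\'erard-Varet and Hillairet~\cite{GVH} obtained a collision for a planar body with a $C^{1,\alpha}$ tip, $\alpha<1/2$. Hillairet and Takahashi~\cite{HT2} obtained a grazing collision for a ball in a smooth container.

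With noise, the velocities are unbounded and the deterministic arguments do not apply. For one sphere above a plane, the gap is a scalar diffusion with diffusivity proportional to $h$, and Feller's test shows that it just fails to reach zero. For many bodies, a Lyapunov argument would need derivatives of the exact mobility near clusters of almost touching particles, with no margin for error. We know of no proof of global existence in this situation, even for spheres. The mathematical theory of Brownian hard balls~\cite{ST,Tan,Osa1} omits the fluid and reflects the balls at contact, while the derivation of viscoelastic stresses in~\cite{HLM} starts from a simplified model.

Our approach comes from recent work of Ha, Hu, Ruggeri and Yang~\cite{HHRY} on a stochastic thermomechanical Cucker--Smale model. They observed that, when the noise obeys the fluctuation--dissipation relation, positivity of the temperatures is decided by the capacity of the boundary. Logarithmic cut-offs then handle the critical exponent and all corners at once. For suspensions this has a further advantage: capacity needs only an upper bound on the mobility, and no derivative of it. Such a bound follows from the minimum dissipation principle.

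Our first result is that contact never occurs at a point where both bodies have an interior tangent ball. This gives global solutions for arbitrary $C^{1,1}$ bodies, with or without inertia. We also cover tips of the type considered in~\cite{GVH}, which Brownian rotation prevents from being aimed exactly at another body. The second result shows that the logarithmic estimate behind the proof is optimal in three dimensions, and that true corners do produce contact. The third result constructs the dynamics of infinitely many spheres with full hydrodynamic interactions, at every activity.

Besides the strategy of~\cite{HHRY}, we use three known tools. These are Starovoitov's lubrication inequality~\cite{Sta}, the forward--backward martingale decomposition~\cite{LZ,Wu}, and monotone approximation of Dirichlet forms, which Osada~\cite{Osa1} used for interacting Brownian motions. Capacities were applied to collisions of point particles in~\cite{Osa2}. For thermal noise with a lubrication mobility in the thin-film equation, see~\cite{GGKO,GOS}. The inertia of the fluid is neglected throughout.

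Section~\ref{sec:model} introduces the equations and Section~\ref{sec:main} lists the results. Absence of contact is proved in Section~\ref{sec:no}, sharpness in Section~\ref{sec:sharp}, and the infinite-volume result in Section~\ref{sec:inf}. Section~\ref{sec:concl} discusses what remains open. Two routine lemmas are proved in Appendix~\ref{app}.

\section{The model}\label{sec:model}

We define the resistance and mobility by a variational principle, and then add the noise. The viscosity and the thermal energy $k_{\rm B}T$ are set equal to one.

\subsection{The deterministic model}

Let $d\in\{2,3\}$. Let $K_1,\dots,K_n\subset\R^d$ be compact sets with nonempty interior, and let $K_0$ be a closed set with bounded complement. We call all these sets bodies, and $K_0$ the wall. A configuration is $q=(g_1,\dots,g_n)\in SE(d)^n$. We put $g_0=\mathrm{id}$, $K_a(q)=g_aK_a$ and
\[
 \gap(q)=\min_{0\le a<b\le n}\dist\big(K_a(q),K_b(q)\big),\qquad \cD=\{q:\gap(q)>0\}.
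\]
The set $\cD$ is open and relatively compact, and we assume that it is nonempty.

The kinetic energy of the bodies is a left-invariant metric on $SE(d)^n$. Fix a left-invariant orthonormal frame $E_1,\dots,E_m$ and write $\nabla F=(E_kF)_k$. The group is unimodular, so each $E_k$ preserves the Haar measure $dq$. We identify $v\in\R^m$ with the tangent vector $\sum_kv_kE_k(q)$. It assigns a rigid velocity field $\xi_a$ to each body, with $\xi_0=0$. Let
\[
 \cV(q,v)=\big\{u\in H^1(\R^d;\R^d):\ \dv u=0,\ \ u=\xi_a\text{ a.e.\ on }K_a(q),\ 0\le a\le n\big\}.
\]
Write $Du$ for the Jacobian of $u$ and $\|\cdot\|$ for the norm of $L^2(\R^d)$. The resistance matrix is the symmetric matrix defined by
\begin{equation}\label{eq:R}
 v\cdot R(q)v=\min_{u\in\cV(q,v)}\|Du\|^2 .
\end{equation}
The minimiser is the Stokes flow with no-slip boundary conditions, and $-R(q)v$ collects the forces and torques that it exerts on the bodies.

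\begin{lemma}\label{lem:R}
The matrix $R$ is smooth on $\cD$, and $R\ge cI$ for some $c>0$.
\end{lemma}

Hence the mobility $M=R^{-1}$ is smooth and bounded. For a locally Lipschitz function $F$, duality in \eqref{eq:R} gives, almost everywhere,
\begin{equation}\label{eq:Gamma}
 \Gamma(F):=\nabla F\cdot M\nabla F=\sup\big\{(v\cdot\nabla F)^2:\ v\in\R^m,\ u\in\cV(q,v),\ \|Du\|\le1\big\}.
\end{equation}
Under an external force $f$, bodies without inertia move with velocity $Mf$. We assume that $f:\cD\to\R^m$ is smooth and
\begin{equation}\label{eq:f}
 \sup_{\cD}f\cdot Mf<\infty .
\end{equation}
Every smooth bounded force, such as gravity, satisfies \eqref{eq:f}.

A point of a body is \emph{round} if it lies in a closed ball of positive radius contained in that body. We use the following conditions, each of which includes the wall.

\smallskip
\noindent\textbf{Condition (R).} Every point of every body is round.

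\noindent\textbf{Condition (R$_\rho$).} Every body is a union of closed balls of radius $\rho>0$.

\noindent\textbf{Condition (T).} Every body is the closure of a $C^1$ open set whose boundary is $C^2$ outside finitely many points, called tips.
\smallskip

Bodies of class $C^{1,1}$ satisfy (R$_\rho$) for small $\rho$. Convexity is never assumed.

\subsection{The stochastic model}

The fluctuation--dissipation relation fixes the noise. Let $W$ be a Brownian motion in $\R^m$. Without inertia the equation is
\begin{equation}\label{eq:O}
 dq=\sum_kE_k(q)\circ dZ_k,\qquad dZ=(Mf+\nabla\cdot M)\,dt+\sqrt{2M}\,dW,
\end{equation}
where the second equation is in It\^o form and $(\nabla\cdot M)_l=\sum_kE_kM_{kl}$. Its generator is $F\mapsto\nabla\cdot(M\nabla F)+Mf\cdot\nabla F$. With the inertia of the bodies the equation is
\begin{equation}\label{eq:I}
 dq=\sum_kv_kE_k(q)\,dt,\qquad dv=\big(B(v)-Rv+f\big)\,dt+\sqrt{2R}\,dW .
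\end{equation}
Here $B$ is the quadratic gyroscopic term of the Newton--Euler equations. It satisfies $v\cdot B(v)=0$ and $\dv_vB=0$.

\medskip
\noindent$\bullet$ \textbf{The contact time.} The state space is $\cD$ for \eqref{eq:O} and $\cD\times\R^m$ for \eqref{eq:I}. Since $v\cdot B(v)=0$, the velocity cannot explode while $q$ stays in a compact subset of $\cD$. So each equation has a unique strong solution up to
\[
 \tau=\lim_{j\to\infty}\tau_j,\qquad \tau_j=\inf\{t\ge0:\gap(q_t)\le1/j\}.
\]

\noindent$\bullet$ \textbf{The equilibrium measure.} Let $\pi$ be the normalised Haar measure on $\cD$. Under $\PP_\pi$ the initial configuration has law $\pi$. For \eqref{eq:I}, the initial velocity is in addition an independent standard Gaussian vector.

\subsection{The infinite suspension}\label{sec:infmodel}

Let $d=3$ and let all particles be balls of radius one. Let $\cW$ be the set of $\omega\subset\R^3$ whose distinct points are at distance at least $2$. With the vague topology of counting measures, $\cW$ is compact and metrisable. Let $\mu$ be any hard-sphere Gibbs measure of activity $z>0$. This means that, given the points outside a bounded set, the points inside form a Poisson process of intensity $z$ conditioned on the hard-core constraint. The pair correlation function of $\mu$ is at most $z^2$.

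For an integer $L\ge1$ we define a confined process $\omega^L$. Draw $\omega^L_0$ from $\mu$. Freeze the balls with centres in $\{|x|\ge L\}$, and take their union with $\{|x|\ge L+1\}$ as the wall. The other balls follow \eqref{eq:O} with $f=0$, and $\omega^L_t$ is the set of all centres at time $t$. Condition (R$_1$) holds, so Theorem~\ref{thm:no} below shows that $\omega^L$ is defined for all time.

Let $\cV(\omega)$ be the space of compactly supported, divergence-free $H^1$ fields that are rigid on every ball of $\omega$. A \emph{smooth local function} is a smooth function of finitely many sums $\langle\theta,\omega\rangle=\sum_{x\in\omega}\theta(x)$ with $\theta\in C_c^\infty(\R^3)$. For such a function, the infinite-volume analogue of \eqref{eq:Gamma} is
\begin{equation}\label{eq:Ginf}
 \Gamma_\infty(F)(\omega)=\sup\Big\{\Big(\sum_{x\in\omega}u(x)\cdot\nabla_xF\Big)^2:\ u\in\cV(\omega),\ \|Du\|\le1\Big\}.
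\end{equation}

\section{Main results}\label{sec:main}

We begin with finitely many bodies.

\begin{theorem}\label{thm:no}
Consider either \eqref{eq:O} or \eqref{eq:I}, with a force satisfying \eqref{eq:f}.
\begin{enumerate}
\item For every initial state, almost surely on $\{\tau<\infty\}$, no limit point of $q_t$ as $t\uparrow\tau$ is a configuration in which two bodies meet at a point that is round for both.
\item If \textup{(R)} or \textup{(T)} holds, then $\tau=\infty$ almost surely for every initial state. In particular, the equation has a unique global strong solution.
\item If \textup{(R$_\rho$)} holds and $f=0$, there is a constant $C$ such that, for all $T>0$ and small $\eps>0$,
\[
 \PP_\pi\Big(\inf_{t\le T}\gap(q_t)<\eps\Big)\le\frac{C(1+T)}{\log(1/\eps)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{sec:proofno}. \end{proof}

\begin{remark}
Simultaneous contacts of many bodies and grazing contacts are both excluded. Condition (T) allows a tip $x_d=|x'|^{1+\alpha}$ for every $\alpha>0$, so the threshold of~\cite{GVH} has no counterpart for freely rotating Brownian bodies in a Stokes fluid.
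\end{remark}

Next we show that the theorem is sharp. We call $q^*\in\partial\cD$ a \emph{corner contact} if it has the following two properties.
\begin{itemize}
\item Exactly one pair of bodies meets, and $K_a(q^*)\cap K_b(q^*)=\{x^*\}$ with $a\ge1$.
\item In suitable orthonormal coordinates $(y,x_d)$ centred at $x^*$, we have near $x^*$
\[
 K_b(q^*)=\{x_d\le\gamma(y)\},\qquad K_a(q^*)\subset\{x_d\ge\kappa'|y|\},
\]
where $\gamma(0)=0$ and $\gamma$ is Lipschitz with constant $\kappa<\kappa'$.
\end{itemize}
A cube standing on one vertex on a flat part of the wall is an example.

\begin{theorem}\label{thm:sharp}
The following assertions hold for \eqref{eq:O}.
\begin{enumerate}
\item Let $f=-\nabla\Phi$ with $\Phi$ smooth on $SE(d)^n$. If the closure of a connected component $\cD_*$ of $\cD$ contains a corner contact, then $\tau<\infty$ almost surely for every initial state in $\cD_*$.
\item Let $d=3$ and $f=0$, and assume \textup{(R$_\rho$)}. Suppose that two of the moving bodies are balls, and that in some configuration they touch while all other pairs are disjoint. Then there is $c>0$ such that, for all $T>0$ and small $\eps>0$,
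\[
 \PP_\pi\Big(\inf_{t\le T}\gap(q_t)<\eps\Big)\ge\frac{c\,(1-e^{-T})}{\log(1/\eps)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{sec:proofsharp}. \end{proof}

\begin{remark}
Spheres in three dimensions thus avoid each other only as a planar Brownian motion avoids a point. Very small gaps have appreciable probability, although contact has none.
\end{remark}

The last result concerns the setting of Section~\ref{sec:infmodel}.

\begin{theorem}\label{thm:inf}
For every $z>0$ and every hard-sphere Gibbs measure $\mu$ of activity $z$, the following assertions hold.
\begin{enumerate}
\item As $L\to\infty$, $\omega^L$ converges in law in $C([0,\infty);\cW)$ to a stationary reversible Markov process $\omega$ with marginal $\mu$. Its Dirichlet form is the increasing limit of those of $\omega^L$, and equals $\int\Gamma_\infty(F)\,d\mu$ on smooth local functions.
\item Almost surely $\omega_t=\{x_i(t)\}_i$, where each trajectory $x_i:[0,\infty)\to\R^3$ is continuous, and $|x_i(t)-x_j(t)|>2$ for all $t\ge0$ and $i\ne j$.
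\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{sec:inf}. \end{proof}

\section{Absence of contact}\label{sec:no}

The proof of Theorem~\ref{thm:no} has three parts. We bound the oscillation of $F(q_t)$ by the energy of $F$, for both equations. We then show that the set of round contacts has zero capacity. Finally we cover $\partial\cD$ by countably many sets of zero capacity.

\subsection{Dirichlet forms and a maximal inequality}

For $f=-\nabla\Phi$ with $\Phi$ smooth on $SE(d)^n$, set
\[
 \cE(F)=\int_\cD\Gamma(F)\,e^{-\Phi}\,d\pi,\qquad
 \cF=\{F\in L^2(\pi)\cap H^1_{\rm loc}(\cD):\ \cE(F)<\infty\}.
\]
Since $M$ is locally uniformly elliptic, $(\cE,\cF)$ is closed. Let $\cF_0$ be the closure of $C_c^\infty(\cD)$ in $\cF$.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item For $f=-\nabla\Phi$, the solution of \eqref{eq:O} killed at $\tau$ is symmetric with respect to $e^{-\Phi}\pi$, and its Dirichlet form is $(\cE,\cF_0)$.
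\item For either equation, every initial state and every $s>0$, the law of the state at time $s$, restricted to $\{s<\tau\}$, is absolutely continuous.
\end{enumerate}
\end{lemma}

Equation \eqref{eq:I} is not symmetric, but the next lemma shows that the same energy controls it.

\begin{lemma}\label{lem:max}
Let $f=0$ and $p\ge2$. For either equation and every locally Lipschitz $F:SE(d)^n\to\R$,
\begin{equation}\label{eq:max}
 \EE_\pi\Big[\sup_{t<\tau\wedge T}|F(q_t)-F(q_0)|^p\Big]\le C_pT^{p/2}\int_\cD\Gamma(F)^{p/2}\,d\pi ,
\end{equation}
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
$\diamond$ Step A (a stationary comparison process): Reduce the positions of the bodies modulo $\ell\mathbb Z^d$. This gives a compact manifold $\cX$ on which the fields $E_k$ are still defined. For large $\ell$, a neighbourhood of $\overline\cD$ embeds in $\cX$. After a cut-off outside $\overline\cD$, we regard $F$ as a Lipschitz function on $\cX$. We normalise $dq$ on $\cX$ so that it equals $\pi$ on $\cD$.

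Fix $j$ and $\delta>0$. Choose $\chi\in C_c^\infty(\cD;[0,1])$ equal to one near $\{\gap\ge1/j\}$, and put
\[
 \widetilde M=\chi M+(1-\chi)\delta I,\qquad \widetilde R=\widetilde M^{-1},\qquad \widetilde\Gamma(F)=\nabla F\cdot\widetilde M\nabla F .
\]
With these coefficients, both equations have global solutions $X$ over $\cX$, which agree with the original ones up to $\tau_j$. The finite measure $dq$, multiplied by the standard Gaussian law in the case of \eqref{eq:I}, is invariant. We start $X$ from this measure.

\smallskip
$\diamond$ Step B (forward and backward martingales): Suppose first that $F$ is smooth. For \eqref{eq:O} the process is reversible. Let $N$ and $\widehat N$ be the Dynkin martingales of $F$ along $X_t$ and along $X_{T-t}$. The drift terms cancel in the difference, so
\[
 2\big(F(q_t)-F(q_0)\big)=N_t-(\widehat N_T-\widehat N_{T-t}).
\]
For \eqref{eq:I} the generator is $A+S$, where
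\[
 A=v\cdot\nabla+B(v)\cdot\nabla_v,\qquad S=\operatorname{tr}(\widetilde R\nabla_v^2)-\widetilde Rv\cdot\nabla_v .
\]
The operator $A$ is antisymmetric and $S$ is symmetric, so $X_{T-t}$ has generator $-A+S$. Put $G=v\cdot\widetilde M\nabla F$. Then $SG=-v\cdot\nabla F$, which along paths equals $-\frac d{dt}F(q_t)$. Let $N$ and $\widehat N$ now be the two Dynkin martingales of $G$. In their sum the terms containing $A$ cancel:
\[
 N_t+(\widehat N_T-\widehat N_{T-t})=-2\int_0^tSG(X_s)\,ds=2\big(F(q_t)-F(q_0)\big).
\]
Since $\nabla_vG\cdot\widetilde R\nabla_vG=\widetilde\Gamma(F)$, in both cases each martingale has total quadratic variation $2\int_0^T\widetilde\Gamma(F)(q_s)\,ds$. The Burkholder--Davis--Gundy inequality, Jensen's inequality and stationarity give
\[
 \EE\sup_{t\le T}|F(q_t)-F(q_0)|^p\le C_pT^{p/2}\int_\cX\widetilde\Gamma(F)^{p/2}\,dq .
\]
Mollification extends this bound to Lipschitz $F$.

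\smallskip
$\diamond$ Step C (removing the modification): Restrict the left side to $q_0\in\cD$ and $t\le\tau_j$. It then involves only the original process. As $\delta\to0$, the integral on the right tends to $\int(\chi\Gamma(F))^{p/2}d\pi\le\int\Gamma(F)^{p/2}d\pi$. Letting $j\to\infty$ proves \eqref{eq:max}.
\end{proof}

As in~\cite{HHRY}, for $0<r\le1/2$ let $\varphi_r(s)$ equal $1$ for $s\le r^2$, equal $\log(r/s)/\log(1/r)$ for $r^2\le s\le r$, and vanish for $s\ge r$.

\begin{proposition}\label{prop:avoid}
Let $\psi$ be locally Lipschitz on $SE(d)^n$ and positive on $\cD$. Suppose that
\begin{equation}\label{eq:crit}
 \int_{\{\psi<s\}}\Gamma(\psi)\,d\pi\le Cs^2\qquad\text{for all small }s>0 .
\end{equation}
Then, for small $r$,
\begin{equation}\label{eq:cut}
 \int_\cD\Gamma\big(\varphi_r(\psi)\big)\,d\pi\le\frac{C'}{\log(1/r)} .
\end{equation}
Moreover, for either equation, every force satisfying \eqref{eq:f} and every initial state, almost surely $\inf_{t<\tau\wedge T}\psi(q_t)>0$ for all $T<\infty$.
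\end{proposition}

\begin{proof}
The left side of \eqref{eq:cut} equals $\log^{-2}(1/r)\int_{\{r^2<\psi<r\}}\psi^{-2}\Gamma(\psi)\,d\pi$. By \eqref{eq:crit}, each shell $\{s/2\le\psi<s\}$ contributes at most $4C$ to this integral. There are $O(\log(1/r))$ dyadic shells, which proves \eqref{eq:cut}. Let $\cA$ be the event that $\inf_{t<\tau\wedge T}\psi(q_t)=0$ for some $T<\infty$.

\smallskip
$\diamond$ Step A (almost every initial state, $f=0$): If $\psi(q_0)\ge r$ and $\psi(q_t)<r^2$, then $\varphi_r(\psi)$ has changed by one. Lemma~\ref{lem:max} with $p=2$ and \eqref{eq:cut} give
\begin{equation}\label{eq:hit}
 \PP_\pi\Big(\inf_{t<\tau\wedge T}\psi(q_t)<r^2\Big)\le\pi(\psi<r)+\frac{C_2C'T}{\log(1/r)} .
\end{equation}
Letting $r\to0$, we find that $\PP_x(\cA)=0$ for almost every state $x$.

\smallskip
$\diamond$ Step B (every initial state, $f=0$): On $\{s<\tau\}$, the function $\psi(q_t)$ has a positive minimum over $[0,s]$. Let $X_s$ be the state at time $s$. The Markov property and Lemma~\ref{lem:std}(ii) yield
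\[
 \PP_x(\cA,\ s<\tau)=\EE_x\big[\mathbf 1_{\{s<\tau\}}\PP_{X_s}(\cA)\big]=0 .
\]
Since $\tau>0$, letting $s\downarrow0$ gives $\PP_x(\cA)=0$ for every $x$.

\smallskip
$\diamond$ Step C (general force): In both equations, adding $f$ shifts $W$ by a drift of squared length $\frac12f\cdot Mf$. By \eqref{eq:f} and Girsanov's theorem, the law $\PP^f_x$ up to time $\tau_j\wedge T$ has a density with respect to $\PP^0_x$ whose second moment is at most $e^{cT}$, uniformly in $j$. Hence
\[
 \PP^f_x\Big(\inf_{t\le\tau_j\wedge T}\psi(q_t)<\eps\Big)^2\le e^{cT}\,\PP^0_x\Big(\inf_{t<\tau\wedge T}\psi(q_t)<\eps\Big).
\]
Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Capacity of the contact sets}

The only hydrodynamic input is the next inequality, a case of Starovoitov's estimate~\cite{Sta}. We include its proof.

\begin{lemma}\label{lem:lub}
Let $B_1,B_2$ be closed balls of radius $\rho$ with centres $c_1,c_2$ and gap $h=|c_2-c_1|-2\rho\in(0,\rho]$. Put $e=(c_2-c_1)/|c_2-c_1|$. If $u\in H^1(\R^d;\R^d)$ is divergence free and equals a rigid field $\xi_i$ on $B_i$, then
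\[
 \big|e\cdot(\xi_2(c_2)-\xi_1(c_1))\big|^2\le C_\rho\,h^{(5-d)/2}\,\|Du\|^2 .
\]
\end{lemma}

\begin{proof}
Use coordinates $(y,x_d)$ whose axis $\{y=0\}$ passes through both centres, and let $r_0=\sqrt{\rho h}$. Let $Q$ be the part of the cylinder $\{|y|<r_0\}$ between the balls. Its vertical segments have length at most $h+2r_0^2/\rho=3h$.

Put $\tilde u=u-\xi_1$. The constant matrix $D\xi_1$ equals $Du$ on $B_1$, and $|Q|\le C|B_1|$. Hence $\|D\tilde u\|_{L^2(Q)}\le C\|Du\|$. Since $D\xi_1$ is antisymmetric, the quantity to be estimated is $w=e\cdot(\xi_2-\xi_1)(c_2)$.

Apply the divergence theorem to $\tilde u$ in the cylinder of radius $r<r_0$ whose flat ends pass through $c_1$ and $c_2$. The part of its boundary in $B_1$ carries no flux. The end through $c_2$ carries the flux $w\,|\{|y|<r\}|$, because the rotational part is odd in $y$. The lateral part in $B_2$ carries no flux, because the radial component of a rigid field integrates to zero over $\{|y|=r\}$ at each height. Therefore, for almost every $r$,
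\[
 |w|\,r^{d-1}\le C\int_{Q\cap\{|y|=r\}}|\tilde u| .
\]
The field $\tilde u$ vanishes at one end of each vertical segment of $Q$. Two applications of the Cauchy--Schwarz inequality give
\[
 w^2r^{2d-2}\le Ch^3r^{d-2}\int_{Q\cap\{|y|=r\}}|D\tilde u|^2 .
\]
Dividing by $r^{d-2}$ and integrating over $(0,r_0)$, we obtain $w^2r_0^{d+1}\le Ch^3\|Du\|^2$.
\end{proof}

To treat arbitrary shapes, we apply this inequality to balls inside the bodies. Let $C_a^\rho$ be the closed set of centres of balls of radius $\rho$ contained in $K_a$. For $a<b$ such that $C_a^\rho$ and $C_b^\rho$ are nonempty, define
\[
 h_{ab}^\rho(q)=\dist\big(g_aC_a^\rho,\ g_bC_b^\rho\big)-2\rho .
\]
This function is locally Lipschitz and positive on $\cD$.

\begin{lemma}\label{lem:gap}
For $h=h_{ab}^\rho$ we have
\[
 \Gamma(h)\le Ch\quad\text{a.e.\ on }\cD\cap\{h\le\rho\},\qquad \pi(h<s)\le Cs\quad\text{for }s\le\rho .
\]
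In particular, $h$ satisfies \eqref{eq:crit}.
\end{lemma}

\begin{proof}
$\bullet$ (First estimate): Let $h$ be differentiable at $q$, and let $c\in C_a^\rho$ and $c'\in C_b^\rho$ realise the distance. The smooth function $|g_ac-g_bc'|-2\rho$ touches $h$ from above at $q$, so the two gradients agree. Thus $v\cdot\nabla h$ is the normal relative velocity of two balls at gap $h$, one inside each body. Every $u\in\cV(q,v)$ is rigid on these balls. The estimate follows from Lemma~\ref{lem:lub} and \eqref{eq:Gamma}, because $(5-d)/2\ge1$.

\smallskip
$\bullet$ (Second estimate): Fix all coordinates except the translation $x$ of body $b$, which ranges over a bounded set. Then $h+2\rho=\dist(x,\Sigma)$ for a closed set $\Sigma$. We may replace $\Sigma$ by its intersection with a fixed large ball.

Let $V(r)=|\{x:\dist(x,\Sigma)<r\}|$. We recall why $V(\lambda r)\le\lambda^dV(r)$ for $\lambda\ge1$ (see~\cite{Kne}). If $\Sigma$ is finite, split space into Voronoi cells and use that each cell is star-shaped about its site. The general case follows by exhausting a countable dense subset of $\Sigma$. Consequently
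\[
 |\{x:0<h<s\}|\le V(2\rho+s)-V(2\rho)\le\Big[\Big(1+\frac s{2\rho}\Big)^d-1\Big]V(2\rho)\le Cs .
\]
It remains to integrate over the other coordinates.
\end{proof}

\begin{lemma}\label{lem:dom}
Under \textup{(R$_\rho$)}, the function $\gap$ satisfies \eqref{eq:crit}, $\pi(\gap<s)\le Cs$ for small $s$, and $\cF_0=\cF$.
\end{lemma}

\begin{proof}
Under (R$_\rho$), $\gap=\min_{a<b}h^\rho_{ab}$ on $\cD$. Almost everywhere, the gradient of the minimum is that of a minimising function. So the first two claims follow from Lemma~\ref{lem:gap}.

Bounded functions are dense in $\cF$ by truncation. Let $F\in\cF$ be bounded and put $\chi_r=\varphi_r(\gap)$. Then $F(1-\chi_r)$ is an $H^1$ function with compact support in $\cD$, so it lies in $\cF_0$. Moreover, $F\chi_r\to0$ in $L^2(\pi)$, and by \eqref{eq:cut},
\[
 \cE(F\chi_r)\le C\int\chi_r^2\,\Gamma(F)\,d\pi+C\|F\|_\infty^2\int\Gamma(\chi_r)\,d\pi\longrightarrow0 .
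\]
Hence $F\in\cF_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}\label{sec:proofno}

Call a set $\cN\subset\partial\cD$ \emph{avoided} if, for every initial state, almost surely the closure of $\{q_t:t<\tau\wedge T\}$ is disjoint from $\cN$ for all $T<\infty$. Countable unions of avoided sets are avoided. If $\partial\cD$ is avoided, then $\tau=\infty$ almost surely.

\medskip
\noindent$\bullet$ (First assertion): Suppose that $K_a(q)$ and $K_b(q)$ meet at a point that is round for both, with $q\in\partial\cD$. Then $h_{ab}^{1/k}(q)=0$ for all large integers $k$. By Lemma~\ref{lem:gap} and Proposition~\ref{prop:avoid}, each set $\partial\cD\cap\{h_{ab}^{1/k}=0\}$ is avoided. So is their union.

\medskip
\noindent$\bullet$ (Second assertion): Under (R), this union is all of $\partial\cD$.

Now assume (T). At $q\in\partial\cD$ the bodies have disjoint interiors, so their outer normals $\nu_a,\nu_b$ at a contact point are opposite. Every $C^2$ boundary point is round. It therefore remains to consider contacts at a tip $p$ of some body $K_a$. With $g=g_b^{-1}g_a$ and $O$ the rotational part of $g$, such a contact means that
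\[
 \big(gp,\,O\nu_a(p)\big)\in\Lambda_b:=\{(x,-\nu_b(x)):x\in\partial K_b\}\subset\R^d\times S^{d-1}.
\]
The map $q\mapsto(gp,O\nu_a(p))$ is a submersion, because at least one of the two bodies is mobile and $SE(d)$ acts transitively on $\R^d\times S^{d-1}$. The set $\Lambda_b$ consists of finitely many points and a $C^1$ submanifold of codimension $d$. Hence the tip contacts form a countable union of compact sets $\cN\subset\partial\cD$, each contained in a $C^1$ submanifold of codimension at least two.

For $\psi=\dist(\cdot,\cN)$ we then have $\pi(\psi<s)\le Cs^2$. Also $\Gamma(\psi)\le C$, since $M$ is bounded. Thus \eqref{eq:crit} holds and $\cN$ is avoided. It follows that $\partial\cD$ is avoided.

\medskip
\noindent$\bullet$ (Third assertion): By Lemma~\ref{lem:dom}, we may apply \eqref{eq:hit} with $\psi=\gap$ and $r=\sqrt\eps$. \qed

\section{Sharpness}\label{sec:sharp}

Here we need upper bounds on the resistance, which we obtain from test fields in \eqref{eq:R}. They are combined with a one-dimensional inequality along lines that end on $\partial\cD$, as in the positive-capacity argument of~\cite{HHRY}.

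\subsection{Upper bounds on the drag}

If $\Psi$ is a linear potential with $\curl\Psi=e$, and $\chi$ is a compactly supported cut-off equal to one near $K_a(q)$ and to zero near the other bodies, then
\begin{equation}\label{eq:test}
 u=\curl(\chi\Psi)
\end{equation}
is admissible for the translation of body $a$ with velocity $e$. In two dimensions, $\curl$ stands for $\nabla^\perp$.

\begin{lemma}\label{lem:drag}
Near each of the contacts in Theorem~\ref{thm:sharp}, $\cD$ coincides with a connected open set $\cU$ having coordinates $(s,w)\in(0,s_0)\times\cO$, $s_0<1/2$, with these properties. The measure $dq$ is comparable to $ds\,dw$, we have $\gap\le s$, and for $F\in H^1_{\rm loc}(\cD)$,
\begin{equation}\label{eq:line}
 |\partial_sF|^2\le\varrho(s)\,\Gamma(F).
\end{equation}
Here $\varrho(s)=C\log(1/s)$ for a corner contact, and $\varrho(s)=C/s$ for two balls in $\R^3$.
\end{lemma}

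\begin{proof}
In both cases $\partial_s$ will be a translation of body $a$ with unit velocity $e$, with the others at rest. By \eqref{eq:Gamma}, it suffices to find a field \eqref{eq:test} with $\|Du\|^2\le\varrho(s)$.

\smallskip
$\bullet$ (Corner contact): Attach the coordinates $(y,x_d)$ to body $b$, and let $e$ be the last basis vector. For $q$ near $q^*$, write the position of the vertex of body $a$ as $x_0+se$, with $x_0$ on the graph of $\gamma$. Let $w$ consist of the horizontal position of $x_0$, the orientation of body $a$, and the placements of the other bodies.

Fix $\kappa''\in(\kappa,\kappa')$ and a small $\delta>0$. For $q$ close to $q^*$, we have inside $B(x^*,\delta)$
\[
 K_b(q)\subset x_0+\{x_d\le\kappa|y|\},\qquad K_a(q)\subset x_0+\{x_d\ge s+\kappa''|y|\}.
\]
No other contact is possible near $q^*$, so $q\in\cD$ exactly when $s>0$.

Choose a smooth function $\chi_0$ on $\R^d\setminus\{0\}$, homogeneous of degree zero, equal to one near the cone $\{x_d\ge\kappa''|y|\}$ and to zero near $\{x_d\le\kappa|y|\}$. Let $\zeta$ be smooth, zero on $[0,1/4]$ and one on $[1/2,\infty)$. In $B(x^*,\delta/2)$ take
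\[
 \chi(x)=\chi_0(x-x_0)\,\zeta(|x-x_0|/s).
\]
Outside $B(x^*,\delta/4)$, body $a$ stays a fixed distance from the others, so there we can use a fixed cut-off. Join the two by a partition of unity. Then $|D^j\chi|\le C(s+|x-x_0|)^{-j}$ for $j=1,2$. Choosing $\Psi(x_0)=0$, we get $|Du|\le C/(s+|x-x_0|)$ on a bounded set. Hence $\|Du\|^2\le C\log(1/s)$.

\smallskip
$\bullet$ (Two balls): Let $s$ be their gap, let $e$ be the direction of the line of centres, and let $w$ consist of $e$ and the remaining coordinates. Let $d_a,d_b$ be the signed distances to the two balls, and put $H=d_a+d_b\ge s$. Take
\[
 \chi=\chi_1\,\zeta(d_b/H),\qquad \Psi=\tfrac12e\times(x-c_a),
\]
where $c_a$ is the centre of ball $a$. Here $\chi_1$ is a fixed cut-off equal to one near ball $a$ and to zero near all bodies other than $a$ and $b$.

Away from the contact point, $Du$ is bounded. Near it, $Du$ is supported between the balls. At distance $|y|$ from the axis, this region has height at most $C(s+|y|^2)$, and there $H$ is comparable to $s+|y|^2$. Since $|\Psi|=|y|/2$,
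\[
 |Du|\le C\big(|y|H^{-2}+H^{-1}\big)\le CH^{-3/2}.
\]
Therefore $\|Du\|^2\le C+C\int_{\R^2}(s+|y|^2)^{-2}dy\le C/s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}

\noindent$\bullet$ (First assertion): The set $\cU$ of Lemma~\ref{lem:drag} is contained in $\cD_*$. A function $F\in C_c^\infty(\cD)$ vanishes on $\cU$ for small $s$. By \eqref{eq:line},
\[
 F(s,w)^2\le\int_0^{s_0}\varrho(s')\,ds'\int_0^{s_0}\Gamma(F)(s',w)\,ds' .
\]
Since $\varrho$ is integrable, integration over $\cU$ gives
\begin{equation}\label{eq:fried}
 \int_\cU F^2\,d\pi\le C\,\cE(F),
\end{equation}
and this extends to all $F\in\cF_0$.

Let $P_t$ be the semigroup of the killed process, and put $F(q)=\PP_q(\tau=\infty)$. Then $P_tF=F$. By Lemma~\ref{lem:std}(i) and the spectral theorem, $F\in\cF_0$ and $\cE(F)=0$. So $F$ is almost everywhere constant on $\cD_*$, and the constant is zero by \eqref{eq:fried}. Finally, $F=P_tF$ and Lemma~\ref{lem:std}(ii) show that $F$ vanishes everywhere on $\cD_*$.

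\medskip
\noindent$\bullet$ (Second assertion): Let $U=\cD\cap\{\gap<\eps\}$, and let $F\in\cF$ satisfy $F\ge1$ a.e.\ on $U$. Integrate \eqref{eq:line} from a point of $(\eps/2,\eps)$ to $s\in(s_0/2,s_0)$. For almost every $(s,w)$ this yields
\[
 1\le|F(s,w)|+\Big(C\log\frac1\eps\int_0^{s_0}\Gamma(F)(s',w)\,ds'\Big)^{1/2}.
\]
Squaring and integrating, we find
\[
 \capa(U):=\inf_F\big(\cE(F)+\|F\|^2_{L^2(\pi)}\big)\ge\frac{c}{\log(1/\eps)} .
\]
Let $\sigma$ be the hitting time of $U$. The function $e_U(q)=\EE_q[e^{-\sigma}]$ is the $1$-equilibrium potential of $U$. Moreover, $\cE(e_U,G)+\int e_UG\,d\pi=\capa(U)$ for every $G\in\cF_0$ equal to one on $U$; see~\cite[Sections~2.1 and~4.2]{FOT}. By Lemma~\ref{lem:dom} we may take $G=1$. Splitting time into intervals of length $T$ and using stationarity, we obtain
\[
 \capa(U)=\EE_\pi[e^{-\sigma}]\le\sum_{k\ge0}e^{-kT}\,\PP_\pi\Big(\inf_{t\le T}\gap(q_t)<\eps\Big).
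\]
This is the required bound. \qed

\section{The infinite suspension}\label{sec:inf}

We now prove Theorem~\ref{thm:inf}. The confined forms increase with $L$, which identifies the limit. The estimates of Section~\ref{sec:no} are uniform in $L$, which controls its paths.

\subsection{The confined forms}

Given the frozen balls and the number of mobile ones, the mobile centres are uniformly distributed over the admissible positions. After a uniform random labelling and a uniform choice of orientations, their law is $\pi$. The dynamics commutes with relabelling and with changes of the reference orientation of each ball. Hence $\omega^L$ is a stationary reversible Markov process with marginal $\mu$, and Lemma~\ref{lem:max} applies conditionally on the frozen balls and the number of mobile ones.

Let $\cV_L(\omega)$ be the set of fields in $\cV(\omega)$ that vanish on the wall of the confined system. Define $\Gamma_L$ by \eqref{eq:Ginf}, with $\cV_L(\omega)$ in place of $\cV(\omega)$ and the sum restricted to $|x|<L$. By Lemmas~\ref{lem:std} and~\ref{lem:dom}, the Dirichlet form of $\omega^L$ is
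\[
 \cE_L(F)=\int\Gamma_L(F)\,d\mu .
\]
Its domain $\cF_L$ consists of all $F\in L^2(\mu)$ that are locally $H^1$ in the mobile centres, for almost every frozen configuration, and have $\cE_L(F)<\infty$. It matters here that Lemma~\ref{lem:dom} imposes no boundary condition.

We record two bounds with constants independent of $L$. The velocity $u(x)$ of a centre is the average of $u$ over its ball, so the Sobolev inequality in $\R^3$ gives $|u(x)|\le C\|Du\|$. For a mobile centre $x_i$ and $\theta\in C_c^\infty(\R^3)$, it follows that
\begin{equation}\label{eq:unif1}
 \Gamma_L(\theta(x_i))\le C|\nabla\theta(x_i)|^2,\qquad \Gamma_L(\langle\theta,\cdot\rangle)\le C_\theta .
\end{equation}
The second inequality uses that a bounded set contains a bounded number of centres. For $h_{ij}=|x_i-x_j|-2$, Lemma~\ref{lem:lub} gives
\begin{equation}\label{eq:unif2}
 \Gamma_L(h_{ij})\le Ch_{ij}\qquad\text{when }h_{ij}\le1 .
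\end{equation}

\subsection{Proof of Theorem~\ref{thm:inf}}

\noindent$\bullet$ (First assertion):

\smallskip
$\diamond$ Step A.1 (monotonicity): If $L<L'$, then $\cV_L(\omega)\subset\cV_{L'}(\omega)$, and fields in $\cV_L(\omega)$ leave the balls with $|x|\ge L$ at rest. A locally $H^1$ function restricts to a locally $H^1$ function on almost every slice. Therefore
\[
 \cF_{L'}\subset\cF_L,\qquad \cE_L\le\cE_{L'}\quad\text{on }\cF_{L'} .
\]
Put $\cE_\infty=\sup_L\cE_L$, defined on those $F\in\bigcap_L\cF_L$ for which the supremum is finite. We have $\bigcup_L\cV_L(\omega)=\cV(\omega)$. So for a smooth local function $F$, $\Gamma_L(F)$ increases to $\Gamma_\infty(F)$, which is bounded by \eqref{eq:unif1}. Thus $\cE_\infty$ is densely defined, and $\cE_\infty(F)=\int\Gamma_\infty(F)\,d\mu$ for these functions.

\smallskip
$\diamond$ Step A.2 (finite-dimensional distributions): We use the monotone convergence theorem for forms~\cite{Sim}. If closed nonnegative forms increase to a densely defined form, then the limit is closed and the associated operators converge in the strong resolvent sense. Hence the semigroups $P^L_t$ converge strongly in $L^2(\mu)$ to the semigroup $P_t$ of $\cE_\infty$. The limit is symmetric, positivity preserving and fixes constants. The finite-dimensional distributions of $\omega^L$ are given by products of the operators $P_t^L$ and bounded multiplication operators. They therefore converge to those of the stationary Markov process with semigroup $P_t$.

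\smallskip
$\diamond$ Step A.3 (tightness): Lemma~\ref{lem:max} with $p=4$, stationarity and \eqref{eq:unif1} give
\[
 \EE\big|\langle\theta,\omega_t^L\rangle-\langle\theta,\omega_s^L\rangle\big|^4\le C_\theta|t-s|^2 .
\]
Countably many functions $\langle\theta,\cdot\rangle$ generate the topology of the compact space $\cW$. By Kolmogorov's criterion, the laws of $\omega^L$ are tight in $C([0,\infty);\cW)$. With Step A.2, this proves the first assertion.

\medskip
\noindent$\bullet$ (Second assertion): Because of the hard core, every point of a continuous path in $\cW$ lies on a unique continuous trajectory. This trajectory can be continued forwards and backwards in time unless it tends to infinity. On a compact time interval, it is also followed closely by a trajectory of any sufficiently close path in $\cW$.

Choose $\theta_k\in C_c^\infty(B(0,2k);[0,1])$ equal to one on $B(0,k)$, with $|\nabla\theta_k|\le C/k$.

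\smallskip
$\diamond$ Step B.1 (no motion to or from infinity): Let $\cA_k$ be the set of paths in which some trajectory visits both $\{|x|<k\}$ and $\{|x|>2k\}$ during $[0,T]$. This set is open. If $\omega^L\in\cA_k$, then $\theta_k(x_i(t))$ moves at least $1/2$ away from its initial value for some mobile ball $i$. Summing \eqref{eq:max} with $p=4$ over the mobile balls and using \eqref{eq:unif1}, we get
\[
 \PP(\omega^L\in\cA_k)\le CT^2k^{-4}\int\#\big(\omega\cap B(0,2k)\big)\,d\mu\le CT^2/k .
\]
By the portmanteau theorem, the same bound holds for $\omega$. A trajectory that goes to or comes from infinity during $[0,T]$ puts $\omega$ in $\cA_k$ for all large $k$. By Fatou's lemma this has probability zero.

\smallskip
$\diamond$ Step B.2 (no contact): Let $\cA_{k,r}$ be the open set of paths in which, at some time $t\le T$, two centres in $B(0,k)$ are at distance less than $2+r^2$. For $L>2k+3$ and mobile balls $i\ne j$, put $F_{ij}=\theta_k(x_i)\varphi_r(h_{ij})$. By \eqref{eq:unif1} and \eqref{eq:unif2},
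\[
 \Gamma_L(F_{ij})\le C\,\mathbf 1_{\{|x_i|<2k\}}\Big(\mathbf 1_{\{h_{ij}<r\}}+\frac{\mathbf 1_{\{r^2<h_{ij}<r\}}}{h_{ij}\log^2(1/r)}\Big).
\]
If $\omega^L\in\cA_{k,r}$, then some $F_{ij}$ either is positive at time zero or changes by one. Apply \eqref{eq:max} with $p=2$, sum over pairs, and bound the pair correlation function by $z^2$. This gives
\[
 \PP(\omega^L\in\cA_{k,r})\le Cz^2k^3\Big(r+\frac T{\log(1/r)}\Big).
\]
The bound passes to $\omega$ by the portmanteau theorem. Letting $r\to0$, and then taking a union over integers $k$ and $T$, we conclude that almost surely no two balls ever touch. \qed

\section{Conclusion}\label{sec:concl}

We have shown that the equations of Brownian motion with exact Stokes interactions are globally well posed for smooth bodies of any number and shape, without reflection or repulsive forces. The reason is that the normal mobility vanishes at least linearly in the gap, which gives the contact set zero capacity. The same estimate is local, and so it survives the passage to infinitely many spheres.

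Some questions are not settled here. Our equations do not include the inertia of the fluid, and Theorem~\ref{thm:sharp} is proved only without the inertia of the bodies. We have no necessary and sufficient geometric criterion for contact between bodies with edges. The infinite suspension is constructed in equilibrium and is characterised by its Dirichlet form, not by a pathwise equation. It would be natural to use it to prove an invariance principle for a tagged sphere, with a strictly positive self-diffusion coefficient.

\appendix
\section{Proofs of Lemmas~\ref{lem:R} and~\ref{lem:std}}\label{app}

\subsection{Proof of Lemma~\ref{lem:R}}

Fix $q_0=(g_a)\in\cD$. Choose cut-offs $\chi_1,\dots,\chi_n$ with disjoint compact supports outside $K_0$, with $\chi_a=1$ near $K_a(q_0)$. Every rigid field $\xi$ has a polynomial potential $\Psi[\xi]$, linear in $\xi$. The field $u_v=\sum_a\curl(\chi_a\Psi[\xi_a])$ lies in $\cV(q_0,v)$, so $R$ is finite. Admissible fields vanish outside a fixed bounded set. The Poincar\'e inequality therefore gives
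\[
 \|Du\|^2\ge c\sum_{a\ge1}\int_{K_a(q)}|\xi_a|^2\ge c'|v|^2 ,
\]
with $c'$ independent of $q$.

For small rigid fields $\zeta=(\zeta_a)$, let $\Theta_\zeta$ be the time-one flow of $\sum_a\curl(\chi_a\Psi[\zeta_a])$. It preserves volume, is the identity near $K_0$, and equals $\exp\zeta_a$ near $K_a(q_0)$. The map $\zeta\mapsto q(\zeta)=((\exp\zeta_a)g_a)_a$ is a chart at $q_0$. Since the frame is left-invariant, $u\mapsto(D\Theta_\zeta\,u)\circ\Theta_\zeta^{-1}$ maps $\cV(q_0,v)$ onto $\cV(q(\zeta),v)$.

Hence $v\cdot R(q(\zeta))v$ is the minimum, over the fixed affine space $u_v+\cV(q_0,0)$, of a bounded coercive quadratic form that depends smoothly on $\zeta$ in operator norm. By the Lax--Milgram theorem, the minimiser and the minimum are smooth in $\zeta$. \qed

\subsection{Proof of Lemma~\ref{lem:std}}

(i) Exhaust $\cD$ by smooth open sets $\cD_j\Subset\cD$. On $\cD_j$ the generator $e^\Phi\nabla\cdot(e^{-\Phi}M\nabla\,\cdot)$ is smooth and uniformly elliptic. So the solution killed on leaving $\cD_j$ is associated with $\cE$ on $H^1_0(\cD_j)$. As $j\to\infty$, the resolvents of these processes increase to the resolvent of the solution killed at $\tau$. They are also the Galerkin approximations of the resolvent of $(\cE,\cF_0)$, and $\bigcup_jH^1_0(\cD_j)$ is dense in $\cF_0$. The two resolvents therefore agree.

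(ii) The killed law is a distributional solution of the forward equation, which has smooth coefficients. For \eqref{eq:O} this equation is parabolic. For \eqref{eq:I} the noise spans all velocity directions, and the brackets of $\partial_{v_k}$ with the drift supply the fields $E_k$. In both cases H\"ormander's theorem~\cite{Hor} gives a smooth density for $s>0$. \qed

\end{document}
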